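\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\partial}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\at}{\operatorname{at}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\smallskip\noindent{\it proof. }}

\begin{document}
\title{Local embeddability of CR manifolds of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a smooth abstract CR manifold is embeddable near a point
if and only if the Atiyah class of its holomorphic tangent bundle
vanishes there. The main step removes the Lie algebra hypothesis from
the embedding theorem of Baouendi and Rothschild. As an application, we
find all complex groups $G$ for which a compatible $G$-structure forces
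an involutive structure to be locally integrable.
\end{abstract}
\maketitle

\section{Introduction}

By the theorem of Newlander and Nirenberg ([NN]), a formally integrable
almost complex structure always has local holomorphic coordinates. For
CR structures formal integrability is no longer enough. There are deep
sufficient conditions in terms of the Levi form, but they say nothing
about the many cases in which embeddable and nonembeddable structures
have the same Taylor series at a point.

In this paper we identify the complete obstruction to local
embeddability. It is a single canonical class in the first local
$\bar\p_b$-cohomology with coefficients in a tensor bundle. No
assumption is made on the dimension, the codimension or the Levi form.

Let us formulate the problem. Let $M$ be a smooth manifold and let
$\V\subseteq \C TM$ be a smooth subbundle of corank $N$ whose sections
are closed under brackets. One has to decide whether, near a given point,
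$\V$ annihilates $N$ smooth functions with independent differentials
(see [MP] for a survey). When $\V\cap\overline\V=0$, such functions embed
$M$ as a generic CR submanifold of $\C^N$.

The first counterexamples were found by L. Nirenberg ([N1], [N2]), and
further ones by Jacobowitz and Treves ([JT]). For strictly pseudoconvex
structures of hypersurface type, embeddings exist in dimensions at least
seven by the work of M. Kuranishi, T. Akahori and S. Webster ([Ku], [Ak],
[W]). Brinkschulte, Hill and Nacinovich derived embeddability from the
Poincar\'e lemma for $(0,1)$-forms, provided that the Levi form is
definite in some characteristic direction ([BHN]).

The known criteria which do not involve the Levi form use transversal
vector fields preserving $\V$. Baouendi, Rothschild and Treves treated
commuting real fields ([BRT]). H. Jacobowitz showed that in codimension
one the existence of one transversal complex field is necessary and
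sufficient ([J]). In higher codimension, Baouendi and Rothschild obtained
a criterion for fields which span a finite dimensional Lie algebra
([BR1], [BR2]). Versions which also give partial complexifications are due
to Hill and Nacinovich ([HN]) and to Cowling, Ganji, Ottazzi and Schmalz
([CGOS]). All these results depend on a finite dimensional Lie algebra,
whose group can be complexified. Two vector fields, however, usually
generate an infinite dimensional algebra.

We prove that no condition on the brackets of the transversal fields is
needed. This is what makes a cohomological criterion possible. The
vanishing of the Atiyah class produces a connection, and hence transversal
fields on the frame bundle. Their brackets involve the torsion and the
curvature, over which we have no control.

The proof has two steps. First we choose complex valued coordinates $x$
which satisfy a nonlinear elliptic equation. This idea comes from
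B. Malgrange's proof of the Newlander--Nirenberg theorem ([Ma]), where it
makes the structure real analytic. In our situation $\V$ need not be
analytic in any coordinates. Instead we arrange that the equation is
invariant under commuting generators $L_1,\dots,L_n$ of $\V$. In the second
step we deduce that $x$ is analytic along these fields, so that the Lie
series $\exp(\sum\tau_iL_i)x$ (cf. [G]) converges. The first integrals are
read off from its sum. The use of powers of one cutoff function in the
estimates follows K. Kato ([Ka]).

Section 2 contains the definitions, and writes the obstruction as an
explicit linear system. In Section 3 we prove integrability in the
presence of transversal symmetries (Theorem 3.4). In Section 4 this result
is applied to frame bundles (Propositions 4.2 and 4.4).

The embeddability criterion is stated in Section 5 (Theorem 5.1). We then
give consequences for CR vector bundles, for the Poincar\'e lemma and for
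CR differential forms (Corollaries 5.2 -- 5.4). S. Curry recently disproved
Trautman's conjecture that a CR volume form implies embeddability in
dimension three ([Cu]). We show that a compatible $G$-structure forces an
involutive structure to be integrable exactly when $G$ is of finite type
(Theorem 5.5). We do not address the separate question of which Levi forms
force the obstruction to vanish.

\section{Involutive structures}

All objects are of class $C^\infty$ unless stated otherwise. Functions,
forms and vector fields are complex. Let $M$ be a manifold of dimension
$m$ and let $p\in M$. An {\it involutive structure} is a subbundle
$\V\subseteq\C TM$ whose sections are closed under brackets. We denote its
rank by $n$, and put
$$N=m-n,\qquad Q=\C TM/\V,\qquad T'=\V^{\perp}=Q^*.$$
We assume $n,N\ge1$, the other cases being trivial. A {\it first integral}
is a function whose differential is a section of $T'$.

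\head{Definition 2.1.} $\V$ is {\it integrable at $p$} if there are first
integrals, defined near $p$, whose differentials span $T'_p$.
\medskip

If $\V\cap\overline\V=0$, then $\V$ is a CR structure, $Q$ is its
holomorphic tangent bundle, and integrability at $p$ means that a
neighbourhood of $p$ is embeddable in $\C^N$.

\head{Definition 2.2.} A vector field $Y$ is a {\it symmetry} if $[L,Y]$
is a section of $\V$ for every section $L$ of $\V$. Symmetries
$Y_1,\dots,Y_d$ defined near $p$ are {\it transversal at $p$} if no
nonzero real covector at $p$ annihilates both $\V_p$ and all the vectors
$Y_j(p)$.
\medskip

We begin with a standard normalization.

\head{Lemma 2.3.} {\it There are real coordinates
$y=(t,s)\in\R^n\times\R^N$ centered at $p$ in which $\V$ has a frame
\begin{equation}
L_i=\p_{t_i}+\sum_{k=1}^N a_i^k(t,s)\,\p_{s_k},\qquad i=1,\dots,n.
\tag{2.1}
\end{equation}
These fields commute. Every symmetry is congruent modulo $\V$ to a field
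which commutes with all $L_i$.}

\pf In any real chart, choose $n$ of the coordinates, $t_1,\dots,t_n$,
whose differentials restrict to a basis of $\V_p^*$. Let $L_i$ be the dual
frame of $\V$. Replace a symmetry $Y$ by $Y-\sum_i(Yt_i)L_i$. Then
$[L_i,L_j]$ and $[L_i,Y]$ are sections of $\V$ which annihilate
$t_1,\dots,t_n$, so they vanish. \qed
\medskip

A {\it $\V$-bundle} is a complex vector bundle $E$ with a flat partial
connection $D$ along $\V$. Thus $D_L$ is defined for sections $L$ of $\V$,
has the usual properties of a covariant derivative, and satisfies
$[D_L,D_{L'}]=D_{[L,L']}$. A section annihilated by all $D_L$ will be
called {\it CR}, even if $\V$ is not a CR structure. We say that $E$ is
{\it trivial at $p$} if it has a frame of CR sections near $p$.

The group $H^1_p(E)$ consists of $n$-tuples $(f_i)$ of germs of sections at
$p$ satisfying $D_{L_i}f_j=D_{L_j}f_i$, modulo those of the form
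$f_i=D_{L_i}u$. Invariantly, such an $n$-tuple is a $D$-closed section of
$\V^*\otimes E$. For a CR structure this is the local
$\bar\p_b$-cohomology of $E$-valued $(0,1)$-forms.

The bundle $Q$ is a $\V$-bundle, with
$$D_L(Y\bmod\V)=[L,Y]\bmod\V.$$
Its CR sections are the classes of symmetries. In particular, {\it if $Q$
or $T'$ is trivial at $p$, then there are symmetries transversal at $p$.}

A $q$-form $\varphi$ is a section of $\Lambda^qT'$ if and only if
$\iota_L\varphi=0$ for all $L\in\V$. On such forms the induced operator
$D_L$ is the Lie derivative $\iota_Ld$. Hence a section $\varphi$ of $T'$ is
CR if and only if $d\varphi$ is a section of $\Lambda^2T'$.

Any partial connection $D$ on $E$ extends to a connection $\nabla$, which we
take to be complex linear on $\C TM$. Its curvature $R$ vanishes on
$\V\times\V$. Therefore
$$\rho(L)(Y\bmod\V)=R(L,Y),\qquad L\in\V,$$
defines a section $\rho$ of $\V^*\otimes T'\otimes\End E$. It is $D$-closed
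by the Bianchi identity. The other extensions of $D$ are the connections
$\nabla+\gamma$, where $\gamma$ is a section of $T'\otimes\End E$. Their
curvature is $R+d^\nabla\gamma+\gamma\wedge\gamma$. Since $\gamma(L)=0$, this
replaces $\rho$ by
\begin{equation}
\rho+D\gamma. \tag{2.2}
\end{equation}

\head{Definition 2.4.} The class of $\rho$ in $H^1_p(T'\otimes\End E)$ is
the {\it Atiyah class} $\at_p(E)$. An extension of $D$ is a {\it CR
connection} if its curvature is a section of $\Lambda^2T'\otimes\End E$.
\medskip

The construction goes back to [At]; see [CSX] for general Lie algebroid
pairs. By (2.2), $\at_p(E)=0$ if and only if $E$ has a CR connection near
$p$. This holds if $E$ is trivial at $p$, since we may declare a CR frame to
be parallel.

For $E=Q$ the condition is easy to write down. Let $e_k$ be the class of
$\p_{s_k}$, so that $D_{L_i}e_k=-\sum_l(\p_{s_k}a_i^l)e_l$. An extension of
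$D$ is given by arbitrary functions $\Gamma^l_{jk}$, through
$\nabla_{\p_{s_j}}e_k=\sum_l\Gamma^l_{jk}e_l$. The equations
$R(L_i,\p_{s_j})e_k=0$ read
\begin{equation}
L_i\Gamma^l_{jk}+\sum_{r=1}^N\Bigl(
\frac{\p a_i^r}{\p s_j}\Gamma^l_{rk}
+\frac{\p a_i^r}{\p s_k}\Gamma^l_{jr}
-\frac{\p a_i^l}{\p s_r}\Gamma^r_{jk}\Bigr)
=-\frac{\p^2a_i^l}{\p s_j\p s_k}. \tag{2.3}
\end{equation}
Thus $\at_p(Q)=0$ if and only if the inhomogeneous linear system (2.3) has a
smooth solution near $p$.

\section{First integrals for structures with symmetries}

In this section we assume that $Y_1,\dots,Y_d$ are symmetries transversal at
$p$, normalized as in Lemma 2.3. We denote the fields
$L_1,\dots,L_n,Y_1,\dots,Y_d$ by
$$V_\nu=\sum_{j=1}^m v_\nu^j(y)\,\p_j,\qquad \nu=1,\dots,n+d,$$
where $\p_j=\p/\p y_j$. We have
\begin{equation}
[L_i,V_\nu]=0\quad\text{for all } i,\nu. \tag{3.1}
\end{equation}
Nothing is assumed about $[Y_i,Y_j]$. Consider the operator
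$$\Delta=\sum_{\nu,i,j}\overline{v_\nu^i(0)}\,v_\nu^j(0)\,\p_i\p_j .$$
Its quadratic form on $\R^m$ is $\sum_\nu|\sum_jv_\nu^j(0)\xi_j|^2$, which is
positive definite by transversality. So $\Delta$ is a real elliptic operator
with constant coefficients.

For $\C^m$-valued functions $u_j=(u_j^1,\dots,u_j^m)$, $j=1,\dots,m$, we
define a $\C^m$-valued function $B(u_1,\dots,u_m)$ by
\begin{equation}
\begin{aligned}
&B^l(u_1,\dots,u_m)\,dy_1\wedge\dots\wedge dy_m\\
&\quad=\sum_{\nu,j}\overline{v_\nu^j(0)}\;
du_1^1\wedge\dots\wedge du_{j-1}^{j-1}\wedge d(V_\nu u_j^l)\wedge
du_{j+1}^{j+1}\wedge\dots\wedge du_m^m .
\end{aligned}\tag{3.2}
\end{equation}
The operator $B$ is $m$-linear. Each of its terms is the product of a smooth
coefficient and of one derivative, of order one or two, of each argument.
We write $B[x]=B(x,\dots,x)$.

\head{Definition 3.1.} A $\C^m$-valued function $x=(x^1,\dots,x^m)$ is a
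{\it normal system} if $dx^1\wedge\dots\wedge dx^m$ vanishes nowhere and
$B[x]=0$.
\medskip

Expanding the determinants in (3.2), we obtain
\begin{equation}
B[x]=\sum_{i,j}A^{ij}(y,\p x)\,\p_i\p_jx+b(y,\p x). \tag{3.3}
\end{equation}
The coefficients $A^{ij}$ are scalar. Both $A^{ij}$ and $b$ are polynomials
in the first derivatives $\p x$, with coefficients smooth in $y$. If $y=0$
and $\p x$ is the identity matrix, then $\sum A^{ij}\p_i\p_j=\Delta$.

Let $U_r$ be the ball $|y|<r$ in $\R^m$, and fix $\alpha\in(0,1)$. We will
use two facts of Schauder theory.

\smallskip
(S1) $\Delta$ is an isomorphism from the space of functions in
$C^{2,\alpha}(\overline U_1)$ vanishing on the boundary onto
$C^{0,\alpha}(\overline U_1)$ ([GT], Chapter 6).

\smallskip
(S2) Let $A^{ij}$ and $f$ be complex functions of class $C^{q,\alpha}$ on a
ball, with $\operatorname{Re}\sum A^{ij}\xi_i\xi_j\ge\kappa|\xi|^2$ for
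real $\xi$, where $\kappa>0$. Then a $C^{2,\alpha}$ solution of
$\sum A^{ij}\p_i\p_jw=f$ is of class $C^{q+2,\alpha}$ on every smaller
concentric ball. Its norm there is bounded in terms of $q$, $\kappa$, the
radii, $\sup|w|$ and the $C^{q,\alpha}$ norms of $A^{ij}$ and $f$ ([DN]).
\smallskip

Applying (S2) repeatedly to the components of (3.3), we get the following.

\smallskip
(S3) Let $x$ be a $C^{2,\alpha}$ solution of $B[x]=0$ on a closed ball, with
$\operatorname{Re}\sum A^{ij}(y,\p x)\xi_i\xi_j\ge\kappa|\xi|^2$. Then $x$ is
smooth in the interior. On a smaller ball, each of its derivatives has a
bound which depends on $x$ only through $\kappa$ and the $C^{2,\alpha}$ norm.
\smallskip

Dilating the coordinates and multiplying all the fields by a constant, we
may replace $v_\nu^j(y)$ by $v_\nu^j(\varepsilon y)$. This preserves the
form (2.1), the relations (3.1) and the operator $\Delta$.

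\head{Lemma 3.2.} {\it After such a dilation there is a normal system
$x\in C^{2,\alpha}(\overline U_1)\cap C^\infty(U_1)$ with the following
properties. The quadratic form of the operator
$\Lambda=\sum A^{ij}(y,\p x)\p_i\p_j$ has positive definite real part on
$\overline U_1$, and
\begin{equation}
\|w\|_{C^{2,\alpha}}\le C\|\Lambda w\|_{C^{0,\alpha}}
\qquad\text{for all } w\in C_c^\infty(U_1). \tag{3.4}
\end{equation}}

\pf Let $B_\varepsilon$ be the operator (3.2) formed with the coefficients
$v_\nu^j(\varepsilon y)$. Consider the map
$$(\varepsilon,w)\mapsto B_\varepsilon[y+w]\in
C^{0,\alpha}(\overline U_1,\C^m),$$
where $\varepsilon$ is a small real number and
$w\in C^{2,\alpha}(\overline U_1,\C^m)$ vanishes on the boundary. This map is
continuously differentiable. For $\varepsilon=0$ the functions $V_\nu y_l$
are constant. So the map vanishes at $(0,0)$, and its derivative in $w$
contains only the terms of (3.2) in which $V_\nu$ falls on $w$. This
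derivative is
$$w\mapsto\sum_{\nu,j}\overline{v_\nu^j(0)}\,\p_jV_\nu w=\Delta w .$$
By (S1) and the implicit function theorem, there are solutions of
$B_\varepsilon[x]=0$ which tend to $y$ in $C^{2,\alpha}(\overline U_1)$ as
$\varepsilon\to0$. The coefficients of $\Lambda$ then tend to those of
$\Delta$ in $C^{0,\alpha}(\overline U_1)$. For small $\varepsilon>0$ this
gives the independence of the $dx^l$ and the positivity. It also gives (3.4),
by absorbing $(\Lambda-\Delta)w$ in the corresponding estimate for $\Delta$.
Smoothness follows from (S3). \qed
\medskip

From now on the dilation and $x$ are fixed. For $\tau\in\C^n$ put
$|\tau|=\max|\tau_i|$ and
\begin{equation}
L=\sum_{i=1}^n\tau_iL_i,\qquad x_k(y,\tau)=\frac1{k!}L^kx(y). \tag{3.5}
\end{equation}
Each $x_k$ is smooth in $y\in U_1$, and is a homogeneous polynomial of degree
$k$ in $\tau$.

By (3.1), the Lie derivative along $L$ commutes with $V_\nu$ as well as with
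$d$. Applying it to (3.2) gives
$$(L+\operatorname{div}L)\,B(u_1,\dots,u_m)
=\sum_{j=1}^mB(u_1,\dots,Lu_j,\dots,u_m).$$
We apply this identity $k$ times to $B[x]=0$ and divide by $k!$. The result is
\begin{equation}
\sum_{k_1+\dots+k_m=k}B(x_{k_1},\dots,x_{k_m})=0. \tag{3.6}
\end{equation}
The same operator $B$ appears here for every $k$. In particular, high order
derivatives of the coefficients $v_\nu^j$, for which we have no bounds, do
not enter.

\head{Proposition 3.3.} {\it There are constants $C,\sigma>0$ such that
$$\|x_k(\cdot,\tau)\|_{C^{2,\alpha}(\overline U_{1/2})}
\le C\,(|\tau|/\sigma)^k$$
for all $k\ge0$ and $\tau\in\C^n$.}

\pf By homogeneity we may assume $|\tau|=1$. Below, $C$ denotes constants
independent of $k$ and $\tau$, and $\|\cdot\|$ is the norm of the Banach
algebra $C^{0,\alpha}(\overline U_{3/4})$. Fix $\chi\in C_c^\infty(U_{3/4})$
equal to one on $\overline U_{1/2}$, and put
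$$M_k=\max_{|\beta|\le2}\|\chi^k\,\p^\beta x_k\|,$$
where $\chi^0=1$. Clearly $M_0,M_1\le C$.

Let $k\ge2$. From $kx_k=Lx_{k-1}$ and $k(k-1)x_k=L^2x_{k-2}$ we obtain
\begin{equation}
\begin{aligned}
k\,\|\chi^{k-1}\p^\beta x_k\|&\le CM_{k-1}\qquad\text{for }|\beta|\le1,\\
k(k-1)\,\|\chi^{k-2}x_k\|&\le CM_{k-2}.
\end{aligned}\tag{3.7}
\end{equation}
Further,
$$\p_i(\chi^k)=k\chi^{k-1}\p_i\chi,\qquad
\p_i\p_j(\chi^k)=k\chi^{k-1}\p_i\p_j\chi+k(k-1)\chi^{k-2}\p_i\chi\,\p_j\chi .$$
Hence (3.7) and the Leibniz rule give
\begin{equation}
\|\p^\beta(\chi^kx_k)-\chi^k\p^\beta x_k\|\le C(M_{k-1}+M_{k-2})
\qquad\text{for }|\beta|\le2. \tag{3.8}
\end{equation}
We apply (3.4) to $w=\chi^kx_k$ and use (3.8) on both sides. This yields
\begin{equation}
M_k\le C\bigl(\|\chi^k\Lambda x_k\|+M_{k-1}+M_{k-2}\bigr). \tag{3.9}
\end{equation}

The terms of (3.6) in which one of the indices equals $k$ add up to the
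linearization of (3.3) at $x$, applied to $x_k$. Therefore
$$\Lambda x_k=\sum_ih_i\,\p_ix_k-{\sum}'B(x_{k_1},\dots,x_{k_m}).$$
Here the $h_i$ are smooth matrix functions on $U_1$, independent of $k$ and
$\tau$. The sum $\sum'$ extends over $k_1+\dots+k_m=k$ with all $k_j<k$. We
multiply this equation by $\chi^k$. The first sum is estimated by (3.7). In
the second we write $\chi^k=\chi^{k_1}\cdots\chi^{k_m}$ and attach
$\chi^{k_j}$ to the derivative of $x_{k_j}$. Then (3.9) becomes
\begin{equation}
M_k\le C\Bigl(M_{k-1}+M_{k-2}+{\sum}'M_{k_1}\cdots M_{k_m}\Bigr),
\qquad k\ge2. \tag{3.10}
\end{equation}

For $0<\sigma\le1$ let $S_K=\sum_{k=1}^KM_k\sigma^k$, with $S_0=0$. In every
term of $\sum'$ at least two of the indices are positive. So (3.10) implies
$$S_{K+1}\le M_1\sigma+C\Bigl(\sigma S_K+\sigma^2(M_0+S_K)
+\sum_{j=2}^m\binom mjM_0^{m-j}S_K^j\Bigr).$$
Consequently there is $C_1\ge1$, independent of $K$, $\sigma$ and $\tau$,
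such that
$$S_{K+1}\le C_1(\sigma+S_K^2)\qquad\text{whenever } S_K\le1 .$$
Take $\eta=1/(2C_1)$ and $\sigma=\eta^2$. If $S_K\le\eta$, then
$S_{K+1}\le2C_1\eta^2=\eta$. By induction $S_K\le\eta$ for all $K$, and so
$M_k\le\sigma^{-k}$ for $k\ge1$. Since $\chi=1$ on $\overline U_{1/2}$, the
proposition follows. \qed

\head{Theorem 3.4.} {\it If an involutive structure has symmetries which are
transversal at $p$, then it is integrable at $p$.}

\pf By Proposition 3.3, the series
$$X(y,\tau)=\sum_{k=0}^\infty x_k(y,\tau)$$
converges absolutely in $C^{2,\alpha}(\overline U_{1/2})$ for
$|\tau|<\sigma$. We first show that its sum is smooth.

The multilinear operator $B$ is bounded from $(C^{2,\alpha})^m$ to
$C^{0,\alpha}$. Summing (3.6) over $k$, we get $B[X(\cdot,\tau)]=0$.
Moreover, $X(\cdot,\tau)\to x$ in $C^{2,\alpha}(\overline U_{1/2})$ as
$\tau\to0$. Hence there is $\sigma'\in(0,\sigma)$ such that (S3) applies to
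$X(\cdot,\tau)$ uniformly for $|\tau|\le\sigma'$. For these $\tau$ and for
every $q$ we have $\|X(\cdot,\tau)\|_{C^q(\overline U_{1/4})}\le C_q$. The
formula
$$x_k(y,\tau)=\frac1{2\pi}\int_0^{2\pi}
X(y,e^{\sqrt{-1}\phi}\tau)\,e^{-\sqrt{-1}k\phi}\,d\phi$$
and homogeneity now give
$$\|x_k(\cdot,\tau)\|_{C^q(\overline U_{1/4})}\le C_q\,(|\tau|/\sigma')^k .$$
The number $\sigma'$ does not depend on $q$. Thus $X$ is smooth on
$U_{1/4}\times\{|\tau|<\sigma'\}$ and holomorphic in $\tau$, and the series
may be differentiated term by term.

Since the fields $L_i$ commute, $\p x_k/\p\tau_i=L_ix_{k-1}$. Therefore
$\p X/\p\tau_i=L_iX$. For $y=(t,s)$ near the origin define
$$Z(y)=X(y,-t).$$
This is a smooth $\C^m$-valued function. As $L_it_j=\delta_{ij}$,
$$L_iZ=\Bigl(L_iX-\frac{\p X}{\p\tau_i}\Bigr)(y,-t)=0 ,$$
so its components are first integrals. At the origin
$$dZ^l=dx^l-\sum_i(L_ix^l)\,dt_i .$$
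The map $\xi\mapsto\xi-\sum_i\xi(L_i)\,dt_i$ is a projection of $\C T^*_pM$
onto $T'_p$, and the covectors $dx^l$ form a basis of $\C T_p^*M$. Hence the
$dZ^l$ span $T'_p$. \qed

\section{First integrals for structures with connections}

We will apply Theorem 3.4 on a bundle over $M$. The following lemma allows
us to return to the base.

\head{Lemma 4.1.} {\it Let $F$ be a complex manifold, $U$ a neighbourhood of
$p$, and $\pi:P=U\times F\to U$ the projection. Let $\W$ be an involutive
structure on $P$ such that at every point
\begin{equation}
d\pi(\W)=\V,\qquad \W\cap\ker d\pi=T^{0,1}F. \tag{4.1}
\end{equation}
Suppose that $\W$ is integrable at a point $\tilde p$ over $p$. Then $\V$ is
integrable at $p$, and there is a local section $\psi$ of $\pi$ with
$\psi(p)=\tilde p$ and $d\psi(\V)\subseteq\W$.}

\pf By (4.1), the restrictions of elements of $\W^\perp$ to a fibre are
exactly its $(1,0)$-covectors. So there are first integrals $W_1,\dots,W_r$
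of $\W$, with $r=\dim_\C F$, which restrict to holomorphic coordinates
centered at $\tilde p$ on the fibre through $\tilde p$. By the implicit
function theorem, their common zero set near $\tilde p$ is the image of a
smooth section $\psi$.

For $y$ near $p$ and $L\in\V_y$, choose $\tilde L\in\W_{\psi(y)}$ lying over
$L$. The vector $d\psi(L)-\tilde L$ is vertical and is annihilated by
$dW_1,\dots,dW_r$. Hence it is of type $(0,1)$, and $d\psi(L)\in\W$.

It follows that $W\circ\psi$ is a first integral of $\V$ for every first
integral $W$ of $\W$. At $p$, the differentials of these functions span
$\psi^*\W^\perp$. This space contains $\psi^*\pi^*T'=T'$. \qed
\medskip

Let $E$ be a $\V$-bundle of rank $r$, and let $e=(e_1,\dots,e_r)$ be a frame
over $U$. Let $\g\subseteq\mathfrak{gl}(r,\C)$ be a complex Lie subalgebra
and $G$ the corresponding connected Lie subgroup. Suppose that $\Gamma$ is a
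$\g$-valued one-form on $U$ such that
\begin{equation}
D_Le=e\,\Gamma(L)\qquad\text{for } L\in\V. \tag{4.2}
\end{equation}
On $P=U\times G$ consider the $\g$-valued form
$$\omega=g^{-1}dg+g^{-1}\Gamma g,$$
where pullbacks by $\pi$ are not indicated. It satisfies
\begin{equation}
d\omega=-\omega\wedge\omega+g^{-1}(d\Gamma+\Gamma\wedge\Gamma)g. \tag{4.3}
\end{equation}
Let $\W$ be the common kernel of $\omega$ and $\pi^*T'$. Since $D$ is flat,
$d\Gamma+\Gamma\wedge\Gamma$ vanishes on $\V\times\V$. So (4.3) shows that
$\W$ is involutive. On the vertical space, $\omega$ has kernel $T^{0,1}G$ and
image $\g$, which gives (4.1). A section $\psi(y)=(y,g(y))$ satisfies
$d\psi(\V)\subseteq\W$ if and only if $Lg+\Gamma(L)g=0$ for all $L\in\V$.
This means that $eg$ is a CR frame of $E$.

When $E=Q$ there is one more form on $P$. Let $\vartheta$ be the column of
sections of $T'$ dual to $e$, and put $\theta=g^{-1}\vartheta$. Then
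\begin{equation}
d\theta=-\omega\wedge\theta+g^{-1}(d\vartheta+\Gamma\wedge\vartheta).
\tag{4.4}
\end{equation}
By (4.2) we have $\iota_Ld\vartheta=D_L\vartheta=-\Gamma(L)\vartheta$. Thus
the components of $d\vartheta+\Gamma\wedge\vartheta$ are sections of
$\Lambda^2T'$. By (4.4), the components of $\theta$ are CR sections of
$\W^\perp$.

\head{Proposition 4.2.} {\it {\rm(i)} If $\at_p(Q)=0$, then $\V$ is
integrable at $p$.

{\rm(ii)} If $\V$ is integrable at $p$ and $\at_p(E)=0$, then $E$ is trivial
at $p$.}

\pf In case (i) put $E=Q$. In both cases take $\g=\mathfrak{gl}(r,\C)$, and
let $\Gamma$ be the matrix of a CR connection on $E$ in any frame. The
entries of $d\Gamma+\Gamma\wedge\Gamma$ are sections of $\Lambda^2T'$. By
(4.3), the entries of $\omega$ are therefore CR sections of $\W^\perp$.

We complete them to a CR frame of $\W^\perp$. In case (i) we add the
components of $\theta$. In case (ii) we add the differentials of $N$
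independent first integrals of $\V$. The dual frame is represented by
transversal symmetries of $\W$, so $\W$ is integrable by Theorem 3.4. Now
Lemma 4.1 gives the integrability of $\V$, and its section $\psi$ gives a CR
frame of $E$. \qed
\medskip

The same argument can be combined with Cartan's prolongation procedure
(cf. [SS]). Let $\g\subseteq\mathfrak{gl}(N,\C)$ be a complex Lie
subalgebra.

\head{Definition 4.3.} We say that $\V$ has a {\it compatible
$G$-structure at $p$} if $Q$ has a frame $e$ near $p$ such that
$D_Le=e\,\Gamma(L)$ with $\Gamma(L)\in\g$ for all $L\in\V$.
\medskip

Recall that the prolongation $\g^{(k)}$ is the space of symmetric
$(k+1)$-linear maps $T:(\C^N)^{k+1}\to\C^N$ such that
$T(u_1,\dots,u_k,\cdot)\in\g$ for all $u_1,\dots,u_k$. In particular
$\g^{(0)}=\g$. The group $G$ is of {\it finite type} if $\g^{(k)}=0$ for some
$k$. We identify $\g^{(1)}$ with the kernel of the map
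$$\delta:\Hom(\C^N,\g)\to\Hom(\Lambda^2\C^N,\C^N),\qquad
(\delta S)(u,v)=S(u)v-S(v)u .$$

\head{Proposition 4.4.} {\it If $\V$ has a compatible $G$-structure at $p$
and $G$ is of finite type, then $\V$ is integrable at $p$.}

\pf We use induction on the least $k$ with $\g^{(k)}=0$, for all structures
and all $N$ at once. If $k=0$, then $e$ is a CR frame and Theorem 3.4
applies.

Let $k\ge1$. Extend $\Gamma$ arbitrarily to a $\g$-valued one-form, and
construct $P$, $\W$, $\omega$ and $\theta$ as above. For a function $c$ on
$P$ with values in $\Hom(\Lambda^2\C^N,\C^N)$, let $c(\theta)$ denote the
two-form $(\xi,\xi')\mapsto c(\theta(\xi),\theta(\xi'))$. Then (4.4) has the
form $d\theta=-\omega\wedge\theta+c_0(\theta)$. Note that
$S(\theta)\wedge\theta=(\delta S)(\theta)$.

Fix a complex subspace $\mathcal C$ complementary to the image of $\delta$.
Choose a smooth function $S:P\to\Hom(\C^N,\g)$ such that $c=c_0+\delta S$
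takes values in $\mathcal C$, and put $\omega'=\omega+S(\theta)$. The
components of $(\theta,\omega')$ form a frame of $\W^\perp$, and
\begin{equation}
d\theta=-\omega'\wedge\theta+c(\theta). \tag{4.5}
\end{equation}
Let $L$ be a section of $\W$. We know that $D_L\theta=0$. Write
$$D_L\omega'=S_L(\theta)+K_L(\omega'),$$
where $S_L$ and $K_L$ take values in $\Hom(\C^N,\g)$ and $\Hom(\g,\g)$,
respectively. The Lie derivative of (4.5) along $L$ gives
$$K_L(\omega')\wedge\theta+(\delta S_L)(\theta)=(Lc)(\theta).$$
Evaluating on two vectors for which $(\theta,\omega')$ equals $(0,A)$ and
$(u,0)$, we get $K_L(A)u=0$. Hence $K_L=0$ and $\delta S_L=Lc$. Since $Lc$
takes values in $\mathcal C$, both sides of the last equation vanish. So
$S_L$ takes values in $\g^{(1)}$.

We have shown that the frame dual to $(\theta,\omega')$ defines a compatible
$G_1$-structure for $\W$, where $\g_1\subseteq\mathfrak{gl}(\C^N\oplus\g)$ is
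the abelian Lie algebra of maps
$$(u,A)\mapsto(0,S(u)),\qquad S\in\g^{(1)}.$$
An element $T$ of $\g_1^{(k-1)}$ takes values in $\g$, and by symmetry it
vanishes when any of its arguments lies in $\g$. The expression
$T(u_1,\dots,u_k)u_{k+1}$, with $u_j\in\C^N$, is symmetric in the first $k$
and in the last two arguments. So it defines an element of $\g^{(k)}=0$.
Thus $\g_1^{(k-1)}=0$. By induction $\W$ is integrable, and we conclude by
Lemma 4.1. \qed

\section{The embedding problem and applications}

Theorem 3.4 and Proposition 4.2 together characterize local integrability.

\head{Theorem 5.1.} {\it Let $\V$ be a smooth involutive structure on $M$ and
let $p\in M$. The following conditions are equivalent.

{\rm(a)} $\V$ is integrable at $p$.

{\rm(b)} Near $p$, the bundle $T'$ has a frame
$\vartheta^1,\dots,\vartheta^N$ such that
$d\vartheta^l=\sum c^l_{jk}\,\vartheta^j\wedge\vartheta^k$ for some smooth
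functions $c^l_{jk}$.

{\rm(c)} $\V$ has symmetries which are transversal at $p$.

{\rm(d)} $\at_p(Q)=0$, i.e., the linear system {\rm(2.3)} has a smooth
solution near $p$.

\noindent In particular, for a CR manifold of any dimension and codimension,
each of the conditions {\rm(b)}, {\rm(c)}, {\rm(d)} is necessary and
sufficient for local embeddability at $p$.}

\pf If (a) holds, the differentials of $N$ independent first integrals
satisfy (b) with $c^l_{jk}=0$. Condition (b) says that $T'$, and hence $Q$, is
trivial at $p$. As observed in Section 2, this implies both (c) and (d).
Finally, (c) implies (a) by Theorem 3.4, and (d) implies (a) by
Proposition 4.2. \qed
\medskip

For example, a CR manifold whose infinitesimal automorphisms span the
tangent space at $p$ modulo the complex tangent space is embeddable near
$p$, whatever Lie algebra they generate.

The second part of Proposition 4.2 gives the corresponding criterion for
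bundles.

\head{Corollary 5.2.} {\it A CR vector bundle $E$ over a locally embeddable
CR manifold has a CR frame near $p$ if and only if $\at_p(E)=0$.}
\medskip

The next consequence is also immediate. It should be compared with [BHN].
Here the Levi form plays no role, but the Poincar\'e lemma is assumed for
bundle valued forms.

\head{Corollary 5.3.} {\it If $H^1_p(T'\otimes\End Q)=0$, then $\V$ is
integrable at $p$. If $H^1_p(E)=0$ for every $\V$-bundle $E$ defined near
$p$, then moreover every such bundle is trivial at $p$.}
\medskip

Because the obstruction is linear, we can replace $T'$ in condition (b) by
other tensor bundles.

\head{Corollary 5.4.} {\it Let $1\le q\le N-1$. If $\Lambda^qT'$ is trivial
at $p$, then $\V$ is integrable at $p$.}

\pf The representation $\mathfrak{gl}(N,\C)\to\End\Lambda^q\C^N$ is
injective, since its kernel is an ideal which contains neither the identity
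nor $\mathfrak{sl}(N,\C)$. By complete reducibility it has a
$GL(N,\C)$-equivariant left inverse. This defines a bundle map
$\End\Lambda^qT'\to\End T'$ which commutes with $D$. For any extension
$\nabla$ of $D$ on $T'$, it takes the curvature of the induced connection on
$\Lambda^qT'$ to the curvature of $\nabla$. Hence it takes
$\at_p(\Lambda^qT')=0$ to $\at_p(T')$. So $T'$ has a CR connection, and the
dual connection shows that $\at_p(Q)=0$. \qed
\medskip

For $q=N$ the statement is false. A CR section of $\Lambda^NT'$ is a closed
section of the canonical bundle, and [Cu] gives a nonembeddable strictly
pseudoconvex CR manifold of dimension three on which a nowhere zero one
exists. Such a section defines a compatible $SL(N,\C)$-structure. We finish
by determining all groups for which counterexamples exist among involutive
structures.

\head{Theorem 5.5.} {\it Let $G\subseteq GL(N,\C)$ be a connected complex Lie
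subgroup. The following conditions are equivalent.

{\rm(a)} Every involutive structure of corank $N$ which has a compatible
$G$-structure at a point is integrable at that point.

{\rm(b)} $G$ is of finite type.}

\pf Proposition 4.4 shows that (b) implies (a). For the converse we use three
known results. A complex linear Lie algebra which is not of finite type
contains a matrix of rank one ([GQS]). There is a smooth nowhere zero complex
vector field near $0\in\R^2$ all of whose first integrals near $0$ are
constant ([N1]). There is a smooth function $f(t,s)$ for which the equation
\begin{equation}
L_0u=f,\qquad L_0=\p_t+\sqrt{-1}\,t\,\p_s, \tag{5.1}
\end{equation}
has no smooth solution in any neighbourhood of $0\in\R^2$ ([Mi], [N1]).

Suppose that $G$ is not of finite type. After a conjugation, $\g$ contains
one of the elementary matrices $E_{11}$ and $E_{21}$.

In the first case we start with the structure spanned by Nirenberg's vector
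field. It has corank one and is not integrable at $0$. In any frame of $Q$,
the matrix $\Gamma(L)$ is a multiple of $E_{11}$.

In the second case we start with the structure of corank two on
$\R^2\times\C$, with coordinates $(t,s,w)$, spanned by the commuting fields
$$L=L_0+f(t,s)\,\p_w,\qquad \p_{\bar w}.$$
Let $e_1,e_2$ be the classes of $\p_s,\p_w$. Then
$D_Le_1=-(\p_sf)\,e_2$, while $D_Le_2$, $D_{\p_{\bar w}}e_1$ and
$D_{\p_{\bar w}}e_2$ vanish. So $\Gamma$ takes values in $\C E_{21}$. The
projection to $\R^2$, with the structure spanned by $L_0$, satisfies (4.1).
If our structure were integrable at $0$, Lemma 4.1 would give a section
$w=u(t,s)$ for which the vector
$$L_0+(L_0u)\,\p_w+(L_0\bar u)\,\p_{\bar w}$$
lies in the span of $L$ and $\p_{\bar w}$. Then $u$ would solve (5.1), which
is impossible.

In either case we raise the corank to $N$ by taking the product with a
Euclidean space, without adding vector fields to $\V$. The new coordinate
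fields are CR sections of $Q$, so we obtain a compatible $G$-structure. The
product is not integrable at the origin, since otherwise its first integrals
could be restricted to the original factor. Hence (a) fails. \qed
\medskip

Since the orthogonal group is of finite type, a nondegenerate CR section of
$S^2T'$ always implies integrability. For $N\ge3$ the same is true of a
compatible complex conformal structure. A CR volume form or a CR symplectic
form does not suffice.

\end{document}
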